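\documentclass[a4paper]{amsart}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbf{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\prob}{\boldsymbol{P}}
\newcommand{\expect}{\boldsymbol{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{H\"ormander's Theorem for Non-colliding Particle Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all constant diffusion matrices, of any rank, for which a particle system with logarithmic repulsion has a density from every starting point. For Dyson Brownian motion with at least three particles and any $\beta>0$, the noise must move the centre of mass and break the reflection symmetry. These two conditions also suffice, so one scalar Brownian motion can produce a smooth density. We obtain the complete answer also for unequal couplings and for the radial Dunkl process of every irreducible root system. The proof reduces H\"ormander's condition to the invariant linear subspaces of the singular drift and classifies them.
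\end{abstract}

\maketitle

\section{Introduction}
\subsection{Background}

A diffusion driven by fewer Brownian motions than it has coordinates can have a density only if the dynamics spreads the noise. H\"ormander's bracket condition \cite{H67} detects this, and Malliavin calculus was created to explain it probabilistically. In a given interacting system, the problem is to decide for which noises the condition holds.

We study this problem for systems such as
\begin{equation}\label{dyson}
dX_i(t)=\frac\beta2\sum_{k;k\ne i}\frac{dt}{X_i(t)-X_k(t)}+(\sigma\,dW(t))_i,\qquad i=1,\dots,d,
\end{equation}
on the closure of $\Delta=\{x\in\R^d;\ x_1<\dots<x_d\}$. For $\sigma=I$ this is Dyson Brownian motion. It exists for all $\beta>0$ \cite{CL97}, and Dunkl theory gives its density \cite{R98}. See \cite{GNW25} for the semigroup in the presence of collisions, and \cite{M26} for existence and uniqueness with variable diagonal coefficients.

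Dunkl theory does not apply to general $\sigma$. Naganuma and Taguchi \cite{NT20} treated invertible $\sigma$ by Malliavin calculus, using the local non-degeneracy criterion of \cite{FN95,N13}. They obtained a continuous density when the starting point lies in $\Delta$ and the gaps have inverse moments of some order above $6d$. They also suggested that more moments should give more regularity. Their construction uses $\sigma^{-1}$ and so gives no information about degenerate noise.

Degenerate noise in interacting systems has mostly been studied when it acts on selected particles. For oscillator networks, Cuneo, Eckmann, Hairer and Rey-Bellet \cite{CEHR18} verify the bracket condition by passing from one mass to the next. Closer to our setting, Dorsz and Glass \cite{DG22} steer point vortices by a single vortex. Mertz, Nersesyan and Rissel \cite{MNR26} prove controllability and mixing for general singular interactions, with inputs that may act on one particle. The principle that a singular force transmits a degenerate input comes from these works.

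Here we allow every matrix $\sigma$ and obtain a necessary and sufficient condition. A general noise vector moves all particles at once, so the singularities of different pairs can coincide along it. We show that this obstructs H\"ormander's condition only when there is a linear subspace preserved by the repulsion. Finding these subspaces is a problem about finite point sets, whose solutions are collinear sets, regular polygons, regular simplices and cross-polytopes.

\subsection{Main Result}

Let $d\ge3$, let $W$ be an $m$-dimensional Brownian motion, and let $\sigma$ be any real $d\times m$ matrix. Write $V\subset\R^d$ for its range. Let $\alpha_{ik}=\alpha_{ki}>0$ for $i\ne k$, and let $b\colon\R^d\to\R^d$ be real-analytic and globally Lipschitz. Put
\[
a_i(x)=\sum_{k;k\neq i}\frac{\alpha_{ik}}{x_i-x_k},\qquad f=a+b,
\]
and consider
\begin{equation}\label{sde}
dX(t)=f(X(t))\,dt+\sigma\,dW(t),\qquad X(0)=\bar x\in\overline\Delta.
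\end{equation}
A solution is a continuous adapted process in $\overline\Delta$ along which the reciprocal gaps are locally integrable in time. There is exactly one (Proposition~\ref{exist}). Collisions are allowed.

Let $\one=(1,\dots,1)^\top$, and let
\[
S=\{x\in\R^d;\ x_i+x_{d+1-i}\text{ does not depend on }i\}
\]
be the space of configurations that are symmetric about their centre of mass. Our first theorem concerns equal couplings.

\begin{theorem}\label{main}
Let $\alpha_{ik}=\alpha>0$ and $b_i(x)=-\kappa x_i+\sum_{k\ne i}\psi(x_i-x_k)$, where $\kappa\in\R$ and $\psi$ is odd, real-analytic and Lipschitz. The following are equivalent.
\begin{enumerate}
\item For all $\bar x\in\Delta$ and $t>0$, the law of $X(t)$ is absolutely continuous.
\item For all $\bar x\in\overline\Delta$ and $t>0$, $X(t)$ has a density $p(t,\cdot)$ on $\R^d$, and $p\in C^\infty((0,\infty)\times\Delta)$.
\item $V\not\subset\one^\perp$ and $V\not\subset S$.
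\end{enumerate}
\end{theorem}

This covers \eqref{dyson} for every $\beta>0$ and its Ornstein--Uhlenbeck version. With $\psi(\xi)=\alpha(\coth\xi-1/\xi)$ it covers the hyperbolic system of \cite{CL01}.

For general couplings we need a definition. A linear subspace $U\subset\R^d$ is \emph{invariant} if $\one\in U$, $U\cap\Delta\ne\emptyset$ and $a(U\cap\Delta)\subset U$.

\begin{assumption}\label{ass}
$V\not\subset\one^\perp$, and no proper invariant subspace contains $V$.
\end{assumption}

\begin{theorem}\label{general}
Under Assumption~\ref{ass}, the parabolic H\"ormander condition holds at every point of $\Delta$, and Assertion~(2) of Theorem~\ref{main} holds. If $b=0$, Assumption~\ref{ass} is also necessary for Assertion~(1).
\end{theorem}

The next theorem makes the assumption explicit.

\begin{theorem}\label{class}
A proper subspace $U$ is invariant if and only if one of the following holds.
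\begin{enumerate}
\item[(A)] $U=\R\one+\R\zeta$, where $\zeta\in\Delta$ is the unique solution of $a(\zeta)=\zeta$.
\item[(B)] $U=S$, and $\alpha_{ij}=\alpha_{d+1-i,d+1-j}$ for all $i\neq j$.
\item[(C)] $U=\{(c+\ip{u}{p_i})_{i\le d};\ c\in\R,\ u\in\R^2\}$ meets $\Delta$, where $p_1,\dots,p_d$ are the vertices of a regular $N$-gon centred at $0$, $N\ge5$, possibly together with $0$ if $N$ is even. Moreover, for each unit vector $n$ parallel to a difference of two of these points, there is a constant $c_n$ such that
\begin{equation}\label{equil}
\sum_{j\ne i;\ p_i-p_j\parallel n}\frac{\alpha_{ij}}{\ip{p_i-p_j}{n}}=c_n\ip{p_i}{n},\qquad i=1,\dots,d.
\end{equation}
\end{enumerate}
For equal couplings, (C) does not occur and $\zeta\in S$.
\end{theorem}

Case (C) does occur for other couplings: take a polygon without its centre and $\alpha_{ij}=|p_i-p_j|^2$. For equal couplings, $\zeta$ is a multiple of the vector of Hermite zeros, by a theorem of Stieltjes, and (A) gives the known self-similar solution of the noiseless equation; see \cite{V23}.

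We also solve the problem for radial Dunkl processes. Let $R$ be the set of positive roots of an irreducible reduced root system spanning $\R^d$, $d\ge2$, not necessarily crystallographic. Normalize the roots to unit length. Given reflection-invariant multiplicities $\alpha_\rho>0$, put
\begin{equation}\label{roots}
\Delta=\{x;\ \ip\rho x>0\text{ for all }\rho\in R\},\qquad
a(x)=\sum_{\rho\in R}\frac{\alpha_\rho\,\rho}{\ip\rho x}.
\end{equation}

\begin{theorem}\label{dunkl}
In the setting \eqref{roots} with $b=0$, Assertions~(1) and~(2) of Theorem~\ref{main} are equivalent. They hold if and only if $V$ is contained in none of the following:
\begin{enumerate}
\item the line through the unique $\zeta\in\Delta$ with $a(\zeta)=\zeta$;
\item the fixed space of a non-identity linear isometry preserving $R$ and $(\alpha_\rho)$;
\item the plane $\{x_3=x_1+x_2\}$, in the single case where the type is $B_3$, $\Delta=\{0<x_1<x_2<x_3\}$ and $\alpha_{\rm short}=2\alpha_{\rm long}$.
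\end{enumerate}
\end{theorem}

Thus for $E_7$, $E_8$, $H_3$, $H_4$ and $B_d$ with $d\geq4$, a scalar Brownian motion gives a smooth density in every direction but one.

We return to particle systems. When there are no collisions, each starting point can be decided separately.

\begin{theorem}\label{point}
Let $b=0$, $V\not\subset\one^\perp$, $V\not\subset\R\one$ and $t>0$. Suppose that $X(s)\in\Delta$ for all $s\in[0,t]$ almost surely. Then $X(t)$ has a density if and only if no proper invariant subspace contains both $\bar x$ and $V$.
\end{theorem}

Our last theorem gives regularity across the collision set. For the coefficients considered here, it confirms the suggestion of \cite{NT20} and extends it to degenerate noise.

\begin{theorem}\label{boundary}
Let Assumption~\ref{ass} hold, and let $k\in\mathbf N$ and $r>0$. There are $q<\infty$ and $\epsilon_0>0$, depending only on $k,r,f,V$, with the following properties.
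\begin{enumerate}
\item If $\sup_{t/2\le s\le2t}\expect[|X_i(s)-X_j(s)|^{-q}]<\infty$ for all $i\ne j$, then $p(t,\cdot)$, extended by zero outside $\Delta$, is of class $C^k$ on $\{|y|<r\}$.
\item This moment condition holds for all $t>0$ if $\bar x\in\Delta$ and $|\sigma|\le\epsilon_0$.
\end{enumerate}
If $b=0$, one may take $r=\infty$.
\end{theorem}

By a time change, the density of \eqref{dyson} started in $\Delta$ is therefore in $C^k(\R^d)$ for all large $\beta$, whenever $\sigma$ satisfies Theorem~\ref{main}~(3).

\begin{corollary}\label{feller}
Under Assumption~\ref{ass}, the law of $X(t)$, $t>0$, depends continuously on $\bar x\in\overline\Delta$ in total variation. If also $\ip{x-y}{b(x)-b(y)}\le-\kappa|x-y|^2$ with $\kappa>0$, this law converges in total variation to a unique invariant probability measure as $t\to\infty$.
\end{corollary}

Our hypotheses on the drift are stronger than those of \cite{NT20}, where couplings may vanish and $b$ is only smooth. Smoothness of $b$ is not enough for degenerate noise: if $b=-a$ near $\bar x$, then $X(t)=\bar x+\sigma W(t)$ with positive probability. Also, our exponent $q$ is not explicit, so Theorem~\ref{boundary} does not recover their threshold $6d$.

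\subsection{Notation and Structure}

We write $e_1,\dots,e_d$ for the standard basis and $\partial_w$ for the derivative in the direction $w$. The particle system has the form \eqref{roots} with $R=\{(e_j-e_i)/\sqrt2;\ i<j\}$. Sections~\ref{s2} and~\ref{s3} treat both settings together. We put $Z=R^\perp$, so that $Z=\R\one$ for particles and $Z=\{0\}$ in Theorem~\ref{dunkl}. In both cases, a subspace $U$ is invariant if it contains $Z$, meets $\Delta$ and satisfies $a(U\cap\Delta)\subset U$.

Section~\ref{s2} constructs the solution. Section~\ref{s3} analyses the brackets and proves Theorems~\ref{general} and~\ref{point}. Section~\ref{s4} classifies the invariant subspaces. Section~\ref{s5} proves Theorem~\ref{boundary} and Corollary~\ref{feller}, using an estimate established in Appendix~\ref{app}.

\section{Preliminaries}\label{s2}
\subsection{Remarks on the Drift Coefficient}

On $\Delta$, put
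\[
\Phi(x)=-\sum_\rho\alpha_\rho\log\ip\rho x,\qquad
\Theta(x)=\sum_\rho\frac{\alpha_\rho}{\ip\rho x},\qquad A=\sum_\rho\alpha_\rho,
\]
and set $\Phi=+\infty$ elsewhere. Then $\Phi$ is convex and lower semicontinuous, $a=-\nabla\Phi$, and
\begin{equation}\label{basic}
\ip x{a(x)}=A,\qquad\ip{x-y}{a(x)-a(y)}\le0,\qquad c\,\Theta\le|a|\le\Theta
\end{equation}
for some $c>0$. For the lower bound, pair $a$ with a fixed vector of $\Delta$.

The strictly convex function $\Phi+|x|^2/2$ has a unique minimizer $\zeta$. This is the unique solution of $a(\zeta)=\zeta$, and we call it the \emph{equilibrium}. By homogeneity, $Z+\R\zeta$ is a proper invariant subspace.

\begin{lemma}\label{rootlemma}
\begin{enumerate}
\item Let $x\in\partial\Delta$, $R_x=\{\rho\in R;\ip\rho x=0\}$ and $\xi=\sum_{\rho\in R_x}\rho$. Then $\ip\rho\xi>0$ for all $\rho\in R_x$.
\item If $v\notin Z$, the roots not orthogonal to $v$ span $Z^\perp$.
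\end{enumerate}
\end{lemma}
\begin{proof}
The set $R_x$ is a positive system of a root system. The reflection in one of its simple roots $\rho$ permutes its other elements, so $\ip\rho\xi=1$. This gives (1).

Let $F$ be the span in (2), and let $\rho\notin F$ be a root. Then $\rho\perp v$. If a root $\rho'$ is not orthogonal to $v$, neither is the root $\rho'-2\ip{\rho'}\rho\rho$. Both lie in $F$, which forces $\ip{\rho'}\rho=0$. Hence every root lies in $F$ or in $F^\perp$, and irreducibility gives (2).
\end{proof}

Let $U\supset Z$ be any subspace meeting $\Delta$. Fix $x\in U\cap\Delta$, and let $\pi$ be the orthogonal projection onto $U$. Divide $R$ into \emph{classes} $\lambda$ by putting two roots together when their projections are proportional. For $\rho\in\lambda$, the vector $n_\lambda=\pi\rho/\ip\rho x$ depends only on $\lambda$. Put
\[
r_\lambda=\sum_{\rho\in\lambda}\frac{\alpha_\rho\,\rho}{\ip\rho x},\qquad A_\lambda=\sum_{\rho\in\lambda}\alpha_\rho .
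\]
For $z\in U$ outside the root hyperplanes,
\begin{equation}\label{classes}
a(z)=\sum_\lambda\frac{r_\lambda}{\ip{n_\lambda}z},\qquad\pi r_\lambda=A_\lambda n_\lambda .
\end{equation}

\begin{lemma}\label{inv}
$U$ is invariant if and only if $r_\lambda\in U$, that is, $r_\lambda=A_\lambda n_\lambda$, for every class $\lambda$.
\end{lemma}
\begin{proof}
The functions $1/\ip{n_\lambda}{\cdot}$ have their poles on distinct hyperplanes of $U$. They are therefore linearly independent on every open subset of $U$, and \eqref{classes} gives the claim.
\end{proof}

\subsection{Existence and Uniqueness}

\begin{proposition}\label{exist}
Equation \eqref{sde} has a pathwise unique strong solution, and its moments of all orders are locally bounded in time. If an invariant subspace $U$ contains $\bar x$, $V$ and $b(U)$, the solution stays in $U$.
\end{proposition}
\begin{proof}
By \eqref{basic}, two solutions driven by the same $W$ satisfy
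\begin{equation}\label{stab}
|X(t)-X'(t)|\le e^{Lt}|X(0)-X'(0)|
\end{equation}
whenever $\ip{x-y}{b(x)-b(y)}\le L|x-y|^2$. This gives uniqueness. The moment bounds follow from It\^o's formula, $\ip x{a(x)}=A$ and Gronwall's inequality.

It remains to construct a solution in $U$, where $U=\R^d$ is allowed. We adapt the argument of \cite{CL97,L09}. The existence theorem for stochastic variational inequalities (\cite{C98}, \cite[Chapter~4]{PR14}) applies to any lower semicontinuous convex function whose domain has non-empty interior, and to Lipschitz coefficients. Applied to $\Phi|_U$, it gives continuous adapted processes $X\in U\cap\overline\Delta$ and $K\in U$, with $K$ of locally finite variation, such that $X(0)=\bar x$, $dX=b(X)\,dt+\sigma\,dW-dK$, and
\[
\int_s^t\ip{z-X}{dK}+\int_s^t\Phi(X)\,du\le\int_s^t\Phi(z)\,du
\]
for every continuous path $z$ in $U$.

Taking $z$ constant shows that $X\in\Delta$ at almost every time. Taking $z=X\pm\epsilon w$ with $w\in U$ and letting $\epsilon\downarrow0$ shows that $dK=-a(X)\,dt$ on $\{X\in\Delta\}$. By \eqref{basic}, $\Theta(X)$ is therefore locally integrable. On the Lebesgue-null set $\{X\in\partial\Delta\}$ we have $dK=n\,d|K|$, where $n\in U$ is a unit vector with $\ip{z-X}n\le0$ for all $z\in U\cap\overline\Delta$.

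Let $G=\ip\rho X\ge0$. Since $\int_0^t d\langle G\rangle/G<\infty$, the occupation formula and the right-continuity of local times show that the local time of $G$ at $0$ vanishes. Tanaka's formula then gives $1_{\{G=0\}}\ip\rho{dK}=0$. Hence $n\perp R_X$ almost everywhere for $d|K|$, so $z=X+\epsilon n$ belongs to $U\cap\overline\Delta$ for small $\epsilon>0$. This contradicts $\ip{z-X}n\le0$. Thus $dK$ does not charge $\{X\in\partial\Delta\}$.
\end{proof}

\begin{lemma}\label{nomass}
$\prob(X(t)\in\partial\Delta)=0$ for every $t>0$.
\end{lemma}
\begin{proof}
Fix one of the finitely many sets $R_x$, and let $\xi$ be as in Lemma~\ref{rootlemma}. On the event $R_{X(t)}=R_x$ we have $\ip\xi{X(t)}=0\le\ip\xi{X(s)}$. Moreover, $\ip\xi{f(X(s))}\to+\infty$ as $s\uparrow t$ with $X(s)\in\Delta$. Therefore
\[
\ip{\sigma^\top\xi}{W(t)-W(s)}=-\ip\xi{X(s)}-\int_s^t\ip\xi{f(X(u))}\,du<0
\]
for all $s<t$ close to $t$. This is impossible if $\sigma^\top\xi=0$. Otherwise it has probability zero, because the reversed Brownian motion takes both signs immediately.
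\end{proof}

\section{H\"ormander's Condition for Non-colliding Particle Systems}\label{s3}
\subsection{Basics of Hypoellipticity}

Let $\sigma_1,\dots,\sigma_m$ be the columns of $\sigma$. Let $\mathfrak g$ be the Lie algebra of vector fields on $\R\times\Delta$ generated by
\[
T_0=\partial_t+\ip f\nabla,\qquad T_j=\partial_{\sigma_j}\quad(1\le j\le m).
\]
Put $H(x)=\{w\in\R^d;\ (0,w)\in\mathfrak g(t,x)\}$, which does not depend on $t$. The parabolic H\"ormander condition at $x$ is $H(x)=\R^d$. Let $O$ be the open set on which it holds. We use two classical theorems.

\begin{proposition}[\cite{H67}]\label{hor}
If the Lie algebra generated by smooth real vector fields $Y_0,\dots,Y_m$ has full rank on an open set and $c$ is smooth, then every distributional solution of $(\sum_{j\ge1}Y_j^2+Y_0+c)u=0$ on that set is smooth.
\end{proposition}

\begin{proposition}[\cite{N66}]\label{nagano}
Let $\mathfrak g$ be a Lie algebra of real-analytic vector fields. Through every point there passes a connected analytic submanifold whose tangent space at each of its points is the value of $\mathfrak g$ there.
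\end{proposition}

By It\^o's formula, the measure $dt\,\prob(X(t)\in dy)$ is annihilated on $(0,\infty)\times\Delta$ by
\begin{equation}\label{FP}
\mathcal K=\tfrac12\sum_{j=1}^mT_j^2-T_0-\operatorname{div}f .
\end{equation}
It therefore has a smooth density $p$ on $(0,\infty)\times O$. Since the law of $X(t)$ is weakly continuous in $t$, the function $p(t,\cdot)$ is its density on $O$ for every $t>0$.

\subsection{Non-degeneracy}

The next proposition is the main step.

\begin{proposition}\label{key}
Suppose that $V\not\subset Z$. For every $x\in\Delta$ there is an invariant subspace $U$ containing $x$ and $V$ such that
\[
H(x)\supset V+(U\cap Z^\perp).
\]
\end{proposition}
\begin{proof}
Let $\mathcal N\subset\R\times\Delta$ be the submanifold through $(0,x)$ given by Proposition~\ref{nagano}, and let $M$ be its projection to $\Delta$. Define
\[
U=Z+\operatorname{span}M,\qquad E=\bigcap_{y\in M}H(y).
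\]
Thus $w\in E$ exactly when the constant field $\partial_w$ is tangent to $\mathcal N$ everywhere. In particular $V\subset E\subset U$. We use the classes of roots defined by $U$, and first show that
\begin{equation}\label{step}
w\in E\ \text{ and }\ \ip{n_\lambda}w\ne0\quad\Longrightarrow\quad r_\lambda\in E.
\end{equation}

For $\mu\ne\lambda$, consider the linear form
\[
\ell_\mu(y)=\ip{n_\lambda}w\ip{n_\mu}y-\ip{n_\mu}w\ip{n_\lambda}y .
\]
It vanishes on $Z$ but not on all of $U$, so it is not identically zero on $M$. Since $\mathcal N$ is connected and analytic, the points $(t,y)\in\mathcal N$ at which every $\ell_\mu(y)$ is non-zero form a dense set. Fix such a point, let $\xi\perp H(y)$, and put
\[
g(s)=\sum_\mu\frac{\ip\xi{r_\mu}}{\ip{n_\mu}{y+sw}}+\ip\xi{b(y+sw)},\qquad s\in\R .
\]
By \eqref{classes}, $g(s)=\ip\xi{f(y+sw)}$ for small $s$.

The fields $\partial_w$ and $T_0$ are tangent to $\mathcal N$, and hence so are their iterated brackets. Therefore $\partial_w^kf(y)\in H(y)$ for all $k\ge1$, and $g$ is constant near $0$. Clearing denominators gives a function analytic on all of $\R$. It follows that $g$ is constant wherever it is defined, so it has no pole.

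The denominator with index $\lambda$ vanishes at $s=-\ip{n_\lambda}y/\ip{n_\lambda}w$. No other denominator vanishes there, because $\ell_\mu(y)\ne0$. Thus $\ip\xi{r_\lambda}=0$, and $r_\lambda\in H(y)$. So $\partial_{r_\lambda}$ is tangent to $\mathcal N$ on a dense set, and by continuity everywhere. This proves \eqref{step}.

Since $E\subset U$, the conclusion of \eqref{step} gives $A_\lambda n_\lambda=\pi r_\lambda=r_\lambda\in E$. Choose $v\in V\setminus Z$. Then $\pi\rho\in E$ for every root $\rho$ not orthogonal to $v$. By Lemma~\ref{rootlemma}~(2),
\[
E\supset\pi(Z^\perp)=U\cap Z^\perp .
\]
In particular, $E$ contains the projection $w$ of $x$ onto $Z^\perp$. This vector satisfies $\ip{n_\lambda}w=1$ for every $\lambda$. A second use of \eqref{step} gives $r_\lambda\in U$ for every $\lambda$, so $U$ is invariant by Lemma~\ref{inv}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
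Assumption~\ref{ass} implies $V\not\subset Z$, since $Z+\R\zeta$ is a proper invariant subspace. It also forces $U=\R^d$ in Proposition~\ref{key}. Hence $H(x)\supset V+Z^\perp=\R^d$ for all $x$, that is, $O=\Delta$. Together with Lemma~\ref{nomass}, this proves Assertion~(2).

Now let $b=0$. If $V\subset\one^\perp$, then $\ip\one{X(t)}$ is constant. If a proper invariant subspace $U$ contains $V$, a solution started in $U\cap\Delta$ stays in $U$ by Proposition~\ref{exist}. In both cases the law is singular.
\end{proof}

The same proof applies when $Z=\{0\}$. Thus, in Theorem~\ref{dunkl}, each of Assertions~(1) and~(2) holds if and only if no proper invariant subspace contains $V$.

\begin{proof}[Proof of Theorem~\ref{point}]
Necessity follows from Proposition~\ref{exist}. For sufficiency we show that $X(t)\in O$ almost surely.

If $X(t)\notin O$, Proposition~\ref{key} gives a proper invariant subspace $U$ containing $X(t)$ and $V$. Let $\tau\in(0,t]$ be the first time at which the path is in $U$, and put $Q=I-\pi$. Since $Q\sigma=0$, the path $QX$ is continuously differentiable. Near $\tau$ we have $\pi X\in\Delta$, so
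\[
|(QX)'|=|Q(a(X)-a(\pi X))|\le C|QX|.
\]
Gronwall's inequality, run backwards from $\tau$, gives $QX=0$ shortly before $\tau$. This is a contradiction.
\end{proof}

\begin{remark}
Theorem~\ref{point} can fail when collisions occur. Take $d=3$, $\alpha_{ij}=\alpha<1/6$ and $\sigma=(0,1,2)^\top\in S$. Let $Y$ be the squared distance from $X$ to $\R\one$. In the clock $\int dt/Y$, the process $\log Y$ has bounded diffusion coefficient and drift at most $6\alpha-1<0$. So $Y$ decays exponentially in that clock and reaches $0$ in finite real time. Afterwards $X$ stays in $S$. Hence the law of $X(t)$ charges $S$ for large $t$, from every starting point.
\end{remark}

\section{Proofs of Theorems~\ref{main}, \ref{class} and~\ref{dunkl}}\label{s4}
\subsection{Balanced Sets}

Let $P$ be a finite subset of a Euclidean space. A \emph{direction} of $P$ is the direction of a line through two of its points. We call $P$ \emph{balanced} if
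\[
\sum_{p\in P\cap L}\ip pn=0
\]
for every direction $n$ of $P$ and every line $L$ parallel to $n$. Lines containing only one point of $P$ are included. Summing over $L$ shows that a balanced set which affinely spans the space has centroid $0$.

\begin{lemma}\label{plane}
A non-collinear balanced set in the plane is the vertex set of a regular $N$-gon centred at $0$, possibly together with $0$ if $N$ is even.
\end{lemma}
\begin{proof}
Let $q_1,\dots,q_N$ be the vertices of the convex hull in cyclic order. The origin is an interior point of the hull. Let $\nu$ be a unit normal to a direction of $P$. The face on which $\ip\nu\cdot$ is maximal is an edge or a vertex $q$. In the second case $q$ is alone on its line, so $\nu=q/|q|$. In both cases the face determines $\nu$. There are $2N$ faces, so $P$ has at most $N$ directions.

The chords $q_1q_2,\dots,q_1q_N$ have $N-1$ distinct directions. The chord $q_Nq_2$ has another, and the parallel to it through $q_1$ meets the hull only at $q_1$. These are therefore all the directions, and every point of $P$ lies on a chord from $q_1$ to another vertex. The same holds for each vertex in place of $q_1$.

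Applying this to a vertex off a given edge shows that the edge contains only two points of $P$. Balance then gives $|q_i|=|q_{i+1}|$. It also gives $q_i\perp q_{i+1}-q_{i-1}$, so consecutive edges have equal length. The polygon is thus regular.

If $p\in P$ is interior, the chords through $p$ pair off the vertices. Any two of them cross, so each has equally many vertices on its two sides. Hence $N$ is even, these chords are diameters, and $p=0$.
\end{proof}

\begin{lemma}\label{space}
A balanced set that affinely spans a space of dimension at least $3$ is the vertex set of a regular simplex centred at $0$, or of a regular cross-polytope centred at $0$, possibly together with $0$ in the latter case.
\end{lemma}

The first paragraph of the proof reduces the lemma to sets in which any two points are exchanged by a reflection symmetry. Such sets have been studied before: see the spatial version of Problem~1 of the 1999 International Mathematical Olympiad, and \cite{Let97} for a treatment by reflection groups. We give a direct argument.

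\begin{proof}
The section of $P$ by a plane is balanced about the point of that plane nearest to $0$, so Lemma~\ref{plane} applies to non-collinear sections. If $p,q\in P$ and $|q|<|p|$, then $q$ is the centre of every such section through $p$ and $q$. Hence $q\perp r-q$ for all $r\in P$, and $q=0$. Thus $P_0=P\setminus\{0\}$ lies on a sphere. By balance, the reflection in $n^\perp$ preserves $P_0$ for each direction $n$. In particular, the symmetries of $P_0$ act transitively on it.

Fix $p\in P_0$, and let $F$ be the set of its nearest neighbours in $P_0$. Let $r\in P_0\setminus(F\cup\{p\})$. For each $q\in F$, the points $p,q,r$ are vertices of a regular polygon in $P_0$, in which $q$ is adjacent to $p$. The other vertex $q^*$ adjacent to $p$ also belongs to $F$, and the ray from $p$ through $r$ meets the open segment $qq^*$.

It follows that $F\cup\{p\}$ affinely spans the space. So $F$ affinely spans a hyperplane $\Pi\perp p$ and is not collinear. The reflections exchanging two points of $F$ fix $p$ and preserve $F$. Hence the centroid $z_0$ of $F$ is the point where $\R p$ meets $\Pi$.

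Let $z$ be the point where the ray from $p$ through $r$ meets $\Pi$. All chords $qq^*$ pass through $z$, and $q\mapsto q^*$ is an involution of $F$. The midpoint $c_q$ of $qq^*$ is the point of that chord nearest to $z_0$. Therefore
\[
\sum_{q\in F}|c_q-z_0|^2=\sum_{q\in F}\ip{c_q-z_0}{z-z_0}=0 .
\]
So all the chords pass through $z_0$ as well. Since $F$ is not collinear, $z=z_0$, and hence $r=-p$.

If $-p\notin P_0$, transitivity shows that all distances in $P_0$ are equal, so $P_0$ is a regular simplex. Balance on the line $\R p$ then excludes $0\in P$. If $-p\in P_0$, then $F\perp p$, because the centroid is $0$. By transitivity, $P_0$ is a regular cross-polytope.
\end{proof}

\subsection{Particle Systems}

\begin{proof}[Proof of Theorem~\ref{class}]
Let $U$ be invariant, and let $p_i$ be the projection of $e_i$ onto $U_0=U\cap\one^\perp$. Then
\[
U=\{(c+\ip u{p_i})_{i\le d};\ c\in\R,\ u\in U_0\}.
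\]
The $p_i$ sum to zero and span $U_0$. They are distinct because $U$ meets $\Delta$. The classes of roots correspond to the directions of $P=\{p_i\}$. With $n=n_\lambda/|n_\lambda|$, the $i$th coordinate of the identity $r_\lambda=A_\lambda n_\lambda$ is \eqref{equil}, with $c_n=A_\lambda>0$. Sum \eqref{equil} over the points on a line parallel to $n$. The left side cancels in pairs, so $P$ is balanced.

If $\dim U_0=1$, then $a(x)$ is a positive multiple of $x$ for $x\in U_0\cap\Delta$, which gives (A). Otherwise Lemmas~\ref{plane} and~\ref{space} apply. Then \eqref{equil} reads
\begin{equation}\label{two}
\alpha_{ij}=\tfrac12c_n|p_i-p_j|^2
\end{equation}
on a line containing exactly two points $p_i,p_j$. On a line containing $p_i$, $p_o=0$ and $p_j=-p_i$, it reads
\begin{equation}\label{three}
\alpha_{io}=\alpha_{jo},\qquad\alpha_{io}+\tfrac12\alpha_{ij}=c_n|p_i|^2 .
\end{equation}

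A simplex, including a triangle, gives $U=\R^d$. For a cross-polytope, including a square, the ordering of $\Delta$ forces $p_{d+1-i}=-p_i$. Thus $U\subset S$, with equality by dimension, and \eqref{two} and \eqref{three} give the symmetry of the couplings in (B). The remaining polygons give (C).

Conversely, the subspace (A) is invariant. In (B) we have $a_{d+1-i}=-a_i$ on $S\cap\Delta$. In (C), at the point of $U\cap\Delta$ given by $(c,u)$ we have $a_i=\sum_nc_n\ip{p_i}n/\ip un$, with one term for each direction. So $a$ takes its values in $U$ in both cases.

Finally, let the couplings equal $\alpha$. Uniqueness of the equilibrium gives $\zeta\in S$. In a regular $N$-gon with $N\ge5$, the edge $q_1q_2$ is parallel to the longer chord $q_Nq_3$. This contradicts \eqref{two} unless that chord contains a third point. In that case $N=6$, and \eqref{two} and \eqref{three} give $2\alpha=c_n|q_1|^2=3\alpha/2$, which is impossible.
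\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{class}, (3) is Assumption~\ref{ass}, so it implies (2). Clearly (2) implies (1). If $V\subset\one^\perp$, then $\ip\one{X(t)}=e^{-\kappa t}\ip\one{\bar x}$. If $V\subset S$ and $\bar x\in S\cap\Delta$, then $X$ stays in $S$ by Proposition~\ref{exist}, since $b(S)\subset S$. Hence (1) implies (3).
\end{proof}

\subsection{Radial Dunkl Processes}

\begin{proof}[Proof of Theorem~\ref{dunkl}]
The line $\R\zeta$ is invariant. So is the fixed space of a symmetry of $(R,(\alpha_\rho))$, since the symmetry commutes with $a$ and fixes $\zeta$. By Section~\ref{s3}, it remains to examine proper invariant subspaces $U$ with $\dim U\ge2$. In particular $d\ge3$. Type $A$ is covered by Theorem~\ref{class}.

\emph{Type $B_d$.} The map $x\mapsto(-x_d,\dots,-x_1,x_1,\dots,x_d)$ identifies the drift with that of $2d$ particles on $S\cap\one^\perp$. Mirror-image particles have coupling $2\alpha_{\rm short}$, and all other pairs have coupling $\alpha_{\rm long}$. By Theorem~\ref{class}, $U$ comes from a regular $2d$-gon in which mirror-image particles are opposite. Apply \eqref{two} to $q_1q_2$ and $q_{2d}q_3$. This forces $d=3$ and $2\alpha_{\rm short}=4\alpha_{\rm long}$. In that case \eqref{equil} holds in all directions, and the hexagon gives the plane $x_3=x_1+x_2$.

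\emph{A reduction for the other types.} Consider a class $\lambda$ such that $n_\lambda$ is an extreme point of the convex hull of all $n_\mu$. A root in $\lambda$ is a non-negative combination of simple roots, and by extremality those that occur lie in $\lambda$. So $\lambda$ is the set of positive roots spanned by a set $J$ of simple roots. Moreover $\ip\rho{r_\lambda}=A_\lambda|n_\lambda|^2\ip\rho x$ for $\rho\in\lambda$. Hence $r_\lambda$ is a positive multiple of the equilibrium $\zeta_J$ of this subsystem.

These vectors $\zeta_J$ span $U$. The sets $J$, which we call \emph{blocks}, are disjoint. They cover the Coxeter diagram, since a vector of $\Delta$ has a positive coefficient on every simple root. For blocks $J\ne J'$, the definition of a class shows that
\begin{equation}\label{ratio}
\ip\rho{\zeta_{J'}}/\ip\rho{\zeta_J}\quad\text{is constant in }\rho\in J .
\end{equation}
Thus, if one vertex of $J$ is adjacent to $J'$, then all are. In particular, each vertex has a neighbour outside its own block.

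For $\rho\in J$, let $\omega_\rho>0$ be the coefficient of $\rho$ in $\zeta_J$, and put $t_\rho=\ip\rho{\zeta_J}$. These numbers depend only on the connected component of $\rho$ in $J$. A component $A_1$ has $\omega_\rho=t_\rho=\sqrt{\alpha_\rho}$. A component $A_2$ has $\omega_\rho=2t_\rho=\sqrt{3\alpha_\rho}$.

It suffices to show that the blocks are the orbits of a group of diagram symmetries preserving the multiplicities. Such a group fixes each $\zeta_J$, and it is non-trivial because $U$ is proper.

\emph{Types $D$ and $E$.} We may take $\alpha_\rho=1$. Then \eqref{ratio} says that the sum of $\omega$ over the neighbours of $\rho$ in $J'$, divided by $t_\rho$, is constant on $J$. Since every vertex has an outside neighbour, a component of a block is $A_1$, $A_2$, or $A_3$ centred at the branch vertex.

In the last case each of the three vertices has exactly one outside neighbour, of weight $1$ or $\sqrt3$. So $t_{\rm middle}/t_{\rm end}\in\{1,3^{\pm1/2}\}$. But this is the ratio of the middle gap to an outer gap between the Hermite zeros $\pm((3\pm\sqrt6)/2)^{1/2}$, which is $0.93\ldots$. So $A_3$ does not occur.

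Suppose that $J$ has a component $A_2$. One of its vertices has degree two. Hence both have exactly one outside neighbour, and these neighbours have the same weight. If that weight were $\sqrt3$, the argument would repeat and give an infinite path. So it is $1$, and the constant above is $2/\sqrt3$. A component $A_1$ would give a constant $i+j\sqrt3$ with integers $i,j\ge0$. Therefore $J$ consists only of components $A_2$.

Consequently $\omega$ and $t$ are constant on each block, and all vertices of a block have equally many neighbours in any given block. The branch vertex is then a block by itself. Two vertices in one block occupy the same position on arms of equal length, and all corresponding vertices of those arms share blocks. So the blocks are the orbits of a group permuting arms.

\emph{Types $H_3$, $H_4$ and $F_4$.} Number the vertices along the path. The adjacency conditions leave only the partition $\{1,3\},\{2\}$ in rank three, and the partitions $\{1,3\},\{2,4\}$ and $\{1,4\},\{2,3\}$ in rank four. For $H_3$ and $H_4$, \eqref{ratio} would force $\cos(\pi/5)\in\{1/2,1\}$, which is false.

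For $F_4$, let $\alpha,\alpha,\alpha',\alpha'$ be the multiplicities. The partition $\{1,3\},\{2,4\}$ requires $\frac12=\frac12+\sqrt{\alpha/(2\alpha')}$, which is impossible. The other partition requires $t_2/t_3=\sqrt{\alpha/\alpha'}$. Let $\varphi\in(0,\pi/4)$ be the angle between $\zeta_{\{2,3\}}$ and the wall of root $2$ in this $B_2$ subsystem. It maximizes $\alpha\log\sin2\varphi+\alpha'\log\cos2\varphi$, so $\tan2\varphi=\sqrt{\alpha/\alpha'}$. The requirement becomes
\[
\frac{\sin\varphi}{\sin(\pi/4-\varphi)}=\frac{\sin2\varphi}{\sin(\pi/2-2\varphi)} .
\]
Hence $\varphi=\pi/8$ and $\alpha=\alpha'$, and the blocks are the orbits of the reversal of the diagram.
\end{proof}

\section{Proof of Theorem~\ref{boundary}}\label{s5}
\subsection{Inverse Moments}

\begin{lemma}\label{moments}
For each $q>0$ there is $\epsilon_0>0$, depending only on $q$ and $a$, with the following property. If $|\sigma|\le\epsilon_0$ and $\bar x\in\Delta$, then $X$ never leaves $\Delta$, and $\sup_{s\le T}\expect[\ip\rho{X(s)}^{-q}]<\infty$ for all $\rho$ and $T$.
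\end{lemma}
\begin{proof}
Put $\gamma=q/\min_\rho\alpha_\rho$ and
\[
\Psi(x)=\sum_\rho\alpha_\rho\log\frac{\sqrt{1+|x|^2}}{\ip\rho x},\qquad F=e^{\gamma\Psi}.
\]
Each logarithm is non-negative, so $F\ge\ip\rho x^{-q}$. Also $\nabla\Psi=-a+O(1)$ and $|\nabla^2\Psi|\le C(1+\Theta^2)$. By \eqref{basic} and the linear growth of $b$, the generator $\mathcal L$ satisfies
\[
\mathcal LF\le\gamma F\big\{-c_1\Theta^2+c_2(1+\gamma)|\sigma|^2\Theta^2+C(1+|x|^2)\big\},
\]
where $c_1,c_2>0$ depend only on $a$. Choose $\epsilon_0$ with $c_2(1+\gamma)\epsilon_0^2\le c_1/2$.

The expression in braces is then negative unless $\Theta\le C(1+|x|)$, in which case $F\le C(1+|x|)^{2\gamma A}$. Thus $\mathcal LF\le C(1+|x|)^{2\gamma A+2}$ on $\Delta$. By It\^o's formula and the moment bounds, $\expect[F(X(s\wedge\tau))]$ is bounded uniformly over $s\le T$ and over exit times $\tau$ from compact subsets of $\Delta$. Fatou's lemma gives both claims.
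\end{proof}

\subsection{Regularity of the Density}

\begin{proof}[Proof of Theorem~\ref{boundary}]
Take $M$ from Proposition~\ref{est} and put $q=M+2$. Let $y\in\Delta$, with $|y|\le r$, lie at a small distance $\delta$ from $\partial\Delta$. At each point of the ball $\mathcal B$ in that proposition, some gap is at most $3\delta$. Markov's inequality gives $\int_{\mathcal B}p\le C\delta^q$. So all derivatives of $p(t,\cdot)$ of order at most $k$ are $O(\delta^2)$, and the extension by zero is $C^k$. This proves (1), and Lemma~\ref{moments} gives (2).

If $b=0$, then $X(r^2s)/r$ solves the same equation from $\bar x/r$. The constants for radius $1$ therefore work for every radius.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{feller}]
If $\bar x_n\to\bar x$, the laws at time $t$ converge weakly by \eqref{stab}. Their densities are locally bounded and equicontinuous on $\Delta$ by Proposition~\ref{est}. They therefore converge pointwise on $\Delta$, and Scheff\'e's lemma gives convergence in total variation.

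Under the additional hypothesis, \eqref{stab} holds with $L=-\kappa$, and second moments are bounded in time. Hence the laws converge in Wasserstein distance to a unique invariant measure. One more unit of time and the continuity just proved upgrade this to convergence in total variation.
\end{proof}

\appendix
\section{Estimate of the Density near the Boundary}\label{app}

\begin{proposition}\label{est}
Suppose that $H(x)=\R^d$ on $\Delta$. For $k\in\mathbf N$ and $r>0$ there are $M=M(k,r,f,V)$ and $C=C(k,r,f,\sigma)$ with the following property. Let $t>0$, $y\in\Delta$, $|y|\le r$ and $\delta=\min\{1,t,\operatorname{dist}(y,\partial\Delta)\}$. Let $\mathcal B\subset\R^{1+d}$ be the ball of radius $\delta/2$ about $(t,y)$. Then
\[
|\partial^\gamma p(t,y)|\le C\delta^{-M}\int_{\mathcal B}p\qquad(|\gamma|\le k).
\]
\end{proposition}

We follow Kohn's method and keep track of $\delta$. Write $\|\cdot\|_s$ and $(\cdot,\cdot)_s$ for the norm and inner product of $H^s(\R^{1+d})$. We use the following estimate, which requires no rank condition (\cite{K73}, \cite[Section~22.2]{H85}). Let $P=\sum_{j\ge1}Y_j^2+Y_0+c$ have real, smooth, compactly supported coefficients. For each $L$ there is $\eta\in(0,1]$, depending only on $L$, such that every bracket $Y$ of length at most $L$ in $Y_0,\dots,Y_m$ satisfies
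\begin{equation}\label{kohn}
\|Yu\|_{\eta-1}\le C(\|Pu\|_0+\|u\|_0)
\end{equation}
for Schwartz functions $u$.

\begin{proof}
Let $h=\prod_\rho\ip\rho x$. Multiplying \eqref{FP} by $h^2$ gives an operator $P$ of the above form, with
\[
Y_j=\tfrac1{\sqrt2}hT_j,\qquad Y_0=-h^2T_0-\tfrac1{\sqrt2}\sum_{j\ge1}(T_jh)Y_j,\qquad c=-h^2\operatorname{div}f .
\]
These coefficients are analytic on $\R^d$, and $Pp=0$ on $\mathcal B$. Translate $t$ to $0$, and cut the coefficients off outside a neighbourhood of $[-1,1]\times Q$, where $Q=[-r-1,r+1]^d$. Below, $M$ denotes exponents that depend on $\sigma$ only through $V$.

\emph{Step 1.} Consider the analytic fields $h^2T_0$ and $h\partial_v$, with $v$ in a fixed basis of $V$. Their brackets have full rank over $\Delta$. The ring of analytic functions near $Q$ is Noetherian \cite{F67}. So finitely many determinants of $d+1$ such brackets have no common zero in $Q\cap\Delta$. Let $D$ be the sum of their squares, and let $L$ bound the lengths of the brackets used. The {\L}ojasiewicz inequality \cite[Theorem~6.4]{BM88} gives $D\ge C^{-1}h^M$ on $Q\cap\overline\Delta$.

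By Cramer's rule, $D\partial_l$ is a smooth combination of these brackets for each coordinate derivative $\partial_l$. It is hence a smooth combination of brackets of length at most $L$ in $Y_0,\dots,Y_m$. Let $\Lambda^s$ be the Fourier multiplier $(1+|\xi|^2)^{s/2}$. Apply \eqref{kohn} to $\Lambda^su$, and use
\[
[Y_j^2,\Lambda^s]=2[Y_j,\Lambda^s]Y_j+[Y_j,[Y_j,\Lambda^s]] .
\]
On the ball of radius $3\delta/4$ concentric with $\mathcal B$, each derivative of $1/D$ is $O(\delta^{-M})$. We obtain, for $u\in C_c^\infty(\mathcal B)$,
\begin{equation}\label{sub}
\|u\|_{s+\eta}\le C\delta^{-M}\Big(\|Pu\|_s+\sum_{j\ge1}\|Y_ju\|_s+\|u\|_s\Big).
\end{equation}

\emph{Step 2.} For real functions, $(Y_jw,u)_s=-(w,Y_ju)_s+O(\|w\|_s\|u\|_s)$. This implies
\begin{equation}\label{energy}
\sum_{j\ge1}\|Y_ju\|_s^2\le C\big(|(Pu,u)_s|+\|u\|_s^2\big).
\end{equation}
Let $\chi,\chi'\in C_c^\infty(\mathcal B)$ have derivatives bounded by powers of $\delta^{-1}$, with $\chi'=1$ near the support of $\chi$. Since $Pp=0$,
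\begin{equation}\label{comm}
P(\chi p)=2\sum_{j\ge1}Y_j\big((Y_j\chi)p\big)+\Big(Y_0\chi-\sum_{j\ge1}Y_j^2\chi\Big)p .
\end{equation}
Insert \eqref{comm} into \eqref{energy} and move $Y_j$ to the other factor. This gives $\|Y_j(\chi p)\|_s\le C\delta^{-M}\|\chi'p\|_s$ for $j\ge1$. The same bound holds with $Y_j\chi$ in place of $\chi$, so it also holds for $\|P(\chi p)\|_s$. By \eqref{sub},
\[
\|\chi p\|_{s+\eta}\le C\delta^{-M}\|\chi'p\|_s .
\]

\emph{Step 3.} Iterate along finitely many nested cutoffs, from $s=-d-1$ until $s\ge k+d+1$. The embeddings $L^1\subset H^{-d-1}$ and $H^{k+d+1}\subset C^k$ finish the proof.
\end{proof}

\begin{thebibliography}{CEHR18}

\bibitem[BM88]{BM88} E. Bierstone and P. D. Milman. Semianalytic and subanalytic sets. \emph{Publ. Math. IH\'ES}, 67:5--42, 1988.

\bibitem[CEHR18]{CEHR18} N. Cuneo, J.-P. Eckmann, M. Hairer, and L. Rey-Bellet. Non-equilibrium steady states for networks of oscillators. \emph{Electron. J. Probab.}, 23, 2018. arXiv:1712.09413.

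\bibitem[C\'ep98]{C98} E. C\'epa. Probl\`eme de Skorohod multivoque. \emph{Ann. Probab.}, 26:500--532, 1998.

\bibitem[CL97]{CL97} E. C\'epa and D. L\'epingle. Diffusing particles with electrostatic repulsion. \emph{Probab. Theory Related Fields}, 107:429--449, 1997.

\bibitem[CL01]{CL01} E. C\'epa and D. L\'epingle. Brownian particles with electrostatic repulsion on the circle: Dyson's model for unitary random matrices revisited. \emph{ESAIM Probab. Statist.}, 5:203--224, 2001.

\bibitem[DG22]{DG22} J. Dorsz and O. Glass. Exact controllability of the vortex system by means of a single vortex. arXiv:2209.06483.

\bibitem[FN95]{FN95} C. Florit and D. Nualart. A local criterion for smoothness of densities and application to the supremum of the Brownian sheet. \emph{Statist. Probab. Lett.}, 22:25--31, 1995.

\bibitem[Fri67]{F67} J. Frisch. Points de platitude d'un morphisme d'espaces analytiques complexes. \emph{Invent. Math.}, 4:118--138, 1967.

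\bibitem[GNW25]{GNW25} A. Guillin, B. Nectoux, and L. Wu. Quasi-stationarity of the Dyson Brownian motion with collisions. arXiv:2504.08467.

\bibitem[H\"or67]{H67} L. H\"ormander. Hypoelliptic second order differential equations. \emph{Acta Math.}, 119:147--171, 1967.

\bibitem[H\"or85]{H85} L. H\"ormander. \emph{The analysis of linear partial differential operators III}. Springer, 1985.

\bibitem[Koh73]{K73} J. J. Kohn. Pseudo-differential operators and hypoellipticity. \emph{Proc. Sympos. Pure Math.}, 23:61--69, 1973.

\bibitem[L\'ep09]{L09} D. L\'epingle. Boundary behavior of a constrained Brownian motion between reflecting-repellent walls. arXiv:0910.1820.

\bibitem[Let97]{Let97} Letter of August 1997 on orbits of finite reflection groups, posted by M. Barlow. \url{https://personal.math.ubc.ca/~barlow/preprints/maxwell.pdf}.

\bibitem[Ma{\l}26]{M26} J. Ma{\l}ecki. Generalized Bessel-Dunkl diffusions. arXiv:2605.23529.

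\bibitem[MNR26]{MNR26} L. Mertz, V. Nersesyan, and M. Rissel. Controllability and exponential mixing in singular interacting particle systems. arXiv:2607.08435.

\bibitem[Nag66]{N66} T. Nagano. Linear differential systems with singularities and an application to transitive Lie algebras. \emph{J. Math. Soc. Japan}, 18:398--404, 1966.

\bibitem[Nag13]{N13} N. Naganuma. Smoothness of densities of generalized locally non-degenerate Wiener functionals. \emph{Stoch. Anal. Appl.}, 31:609--631, 2013.

\bibitem[NT20]{NT20} N. Naganuma and D. Taguchi. Malliavin calculus for non-colliding particle systems. \emph{Stochastic Process. Appl.}, 130, 2020. arXiv:1803.04136.

\bibitem[PR14]{PR14} E. Pardoux and A. R\u{a}\c{s}canu. \emph{Stochastic differential equations, backward SDEs, partial differential equations}. Springer, 2014.

\bibitem[R\"os98]{R98} M. R\"osler. Generalized Hermite polynomials and the heat equation for Dunkl operators. \emph{Comm. Math. Phys.}, 192:519--542, 1998.

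\bibitem[Voi23]{V23} M. Voit. On the differential equations of frozen Calogero-Moser-Sutherland particle models. arXiv:2312.02685.

\end{thebibliography}
\end{document}
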